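\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}

\begin{document}
\title[A short proof of the near field limit for the PME]{A short proof of the near field limit for the porous medium equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cort\'azar, Quir\'os and Wolanski showed that a nonnegative, compactly supported solution of $u_t=(u^m)_{xx}$, $m>1$, on the half-line which vanishes at $x=0$ differs from a dipole solution by $o\big(t^{-(2m+1)/(2m^2)}(1+x)^{1/m}\big)$ as $t\to\infty$. Their proof matches sub and supersolutions with the far field limit of Kamin and V\'azquez. We give a short proof that needs neither the matching nor the far field limit. The potential of the solution lies between the potentials of the dipole at two times a fixed distance apart, and the mean value theorem turns this into a pointwise bound. The argument also replaces $1+x$ by $x$, gains a factor $t^{-1/(2m)}$, and yields the far field limit as a corollary.
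\end{abstract}

\maketitle

\section{Introduction}
\label{sect-Introduction}

We study, for large times, the Cauchy-Dirichlet problem for the porous medium equation (PME),
\begin{equation}
\label{eq:main}
u_t=(u^m)_{xx}\quad\text{in }\mathbb{R}_+\times\mathbb{R}_+,\qquad u(0,t)=0,\qquad u(x,0)=u_0(x),
\end{equation}
where $m>1$ and $u_0\in L^1(\mathbb{R}_+)$ is nonnegative and supported in an interval $[0,R]$. Leaving aside the zero solution, we assume that the first moment $M=\int_0^\infty xu_0(x)\,dx$ is positive.

The model for the large time behavior is the \emph{dipole solution} of Barenblatt and Zel'dovich~\cite{BZ},
\[
D_M(x,t)=t^{-\alpha}F_M(x/t^\beta),\qquad \alpha=\frac1m,\quad\beta=\frac1{2m}.
\]
Its profile is given by
\[
F_M^m(\xi)=\xi\,\Phi(\xi),\qquad
\Phi(\xi)=\Big(\frac{m-1}{2m(m+1)}\big(\xi_M^{\frac{m+1}m}-\xi^{\frac{m+1}m}\big)\Big)_+^{\frac m{m-1}},
\]
with $\xi_M>0$ chosen so that $\int_0^\infty\xi F_M(\xi)\,d\xi=M$. Thus $D_M(\cdot,t)$ has support $[0,\xi_Mt^\beta]$, first moment $M$, and mass $t^{-\beta}\|F_M\|_1$. Moreover,
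\begin{equation}
\label{eq:dipole}
D_M^m(x,t)=x\,t^{-1-\beta}\,\Phi(x/t^\beta),
\end{equation}
where $\Phi\in C^1([0,\infty))$ is nonincreasing and has compact support.

Kamin and V\'azquez~\cite{KV} proved that
\begin{equation}
\label{eq:KV}
\lim_{t\to\infty}t^{\alpha}\sup_{x\in\mathbb{R}_+}|u(x,t)-D_M(x,t)|=0.
\end{equation}
This describes $u$ in the \emph{far field}, where $x$ is of order $t^\beta$. In the \emph{near field}, $x=o(t^\beta)$, the error allowed by~\eqref{eq:KV} may exceed $D_M$ itself. That scale was settled by Cort\'azar, Quir\'os and Wolanski~\cite{CQW}, whose main theorem is the limit~\eqref{eq:main.result} below. Our purpose is to give a simpler proof of their theorem. It comes out in a stronger, quantitative form.

\begin{teo}
\label{teo:main}
Let $u$ be the weak solution to~\eqref{eq:main}. There is a constant $C$, depending only on $m$, $M$ and $R$, such that
\begin{equation}
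\label{eq:rate}
|u^m(x,t)-D_M^m(x,t)|\le C\,x\,t^{-\frac32-\beta},\qquad x>0,\ t\ge4.
\end{equation}
In particular,
\begin{equation}
\label{eq:main.result}
\lim_{t\to\infty} t^{\alpha+\frac\beta m}\sup_{x\in\mathbb{R}_+}\frac{|u(x,t)-D_M(x,t)|}{(1+x)^{\frac1 m}}=0.
\end{equation}
\end{teo}

By~\eqref{eq:dipole} and~\eqref{eq:rate}, $u/D_M=1+O(t^{-1/2})$ uniformly in $0<x\le\delta t^\beta$ for every $\delta\in(0,\xi_M)$, and $t^{\alpha+\frac\beta m}u(x,t)\to(\Phi(0)x)^{1/m}$ uniformly on bounded sets. We do not claim that the rate is optimal.

The proof in~\cite{CQW}, which is the only earlier one we know of, starts from~\eqref{eq:KV}. It constructs a family of supersolutions and a family of subsolutions in regions $x<\delta t^\beta$, and matches them with $u$ along $x=\delta t^\beta$. The lower bound also requires a positivity lemma and a separate treatment of the points close to $x=0$. The same strategy is followed in~\cite{CQW2} for exterior planar domains.

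We work instead with the \emph{potential}
\begin{equation}
\label{eq:potential}
U(x,t)=\int_0^\infty\min\{x,y\}\,u(y,t)\,dy,
\end{equation}
which satisfies $U_t=-u^m$. Two different solutions with the same first moment cannot be ordered, but their potentials can. In Section~\ref{sect-potential} we show that $U(\cdot,t)$ lies between the potentials of $D_M(\cdot,t+\tau)$ and $D_M(\cdot,t)$ for a fixed $\tau$. The gap between these two already carries the factor $x$ needed in the near field. In Section~\ref{sect-pointwise} we differentiate this estimate in time, with $x$ fixed. All scales, and both bounds, are treated at once.

The tools are not new. Potentials were used for the PME by Pierre~\cite{Pierre}. The equation they solve is the dual PME studied by Bernis, Hulshof and V\'azquez~\cite{BHV}; see also~\cite{HV} for dipoles in several dimensions. Lemmas~\ref{lem:dual} and~\ref{lem:comparison} are elementary cases of this theory, and we include their proofs. V\'azquez~\cite{V83} compared integrated solutions with translates of an explicit one for the Cauchy problem, and~\cite{KV} also relies on the once integrated equation. The idea of obtaining pointwise bounds up to the boundary from the potential and the time monotonicity of B\'enilan and Crandall~\cite{BC} is taken from the work of Bonforte and V\'azquez on bounded domains~\cite[Section~4]{BV}. Our differentiation step is a quantitative form of the classical proof of the monotone density theorem~\cite[Section~1.7]{BGT}. What we add is the observation that the bound~\eqref{eq:sandwich} holds and is precise enough for these tools to give the near field limit.

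\section{Control of the potential}
\label{sect-potential}

In this section we compare the potential of $u$ with that of the dipole. By a \emph{solution} we mean the weak solution to~\eqref{eq:main} for some nonnegative, integrable and compactly supported datum. Examples are $u(x,t+s)$ and $D_M(x,t+s)$, for any $s>0$. We only use the following basic properties of solutions; see~\cite{Vbook}.
\begin{itemize}
\item[(P1)] $u\in C([0,\infty);L^1(\mathbb{R}_+))$. Moreover, $u$ is nonnegative and continuous in $[0,\infty)\times(0,\infty)$, vanishes at $x=0$, and satisfies the PME in the sense of distributions.
\item[(P2)] The support of $u(\cdot,t)$ stays bounded on bounded time intervals.
\item[(P3)] For each $x$, the function $t\mapsto t^{1/(m-1)}u(x,t)$ is nondecreasing.
\end{itemize}
Property (P3) is the estimate of~\cite{BC}. It holds because, for $\lambda>1$, $\lambda^{1/(m-1)}u(x,\lambda t)$ is a solution with a larger datum than $u$, and hence lies above $u$.

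By (P1) and (P2), the potential~\eqref{eq:potential} is continuous in $[0,\infty)\times[0,\infty)$ and, on bounded time intervals, it does not depend on $x$ for $x$ large. Also, $U(0,t)=0$, and $U_{xx}=-u$ in the classical sense for $t>0$. We first compute its time derivative.

\begin{lema}
\label{lem:dual}
The potential of a solution satisfies $U_t=-u^m$ for all $x\ge0$, $t>0$.
\end{lema}
\begin{proof}
Given $0<t_1<t_2$, let
\[
w(x)=U(x,t_2)-U(x,t_1)+\int_{t_1}^{t_2}u^m(x,s)\,ds.
\]
Integrating the PME in time we find $w''=0$ in the sense of distributions. Since $w$ is continuous and bounded in $[0,\infty)$ and $w(0)=0$, we get $w\equiv0$. The result follows from the continuity of $u$.
\end{proof}

Potentials are therefore regular enough for the classical maximum principle argument.

\begin{lema}
\label{lem:comparison}
Let $u$ and $v$ be solutions, with potentials $U$ and $V$. Then $\sup_{x\ge0}(U-V)(x,t)$ is a nonincreasing function of $t\ge0$.
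\end{lema}
\begin{proof}
Let $0\le t_1<t_2$ and $\ep>0$. The function $Z=U-V-\ep t$ is continuous in $[0,\infty)\times[t_1,t_2]$ and independent of $x$ for $x$ large, so it attains its maximum at some point $(x_0,t_0)$. Suppose that $t_0>t_1$. Then $Z_t\ge0$ at this point. We also have $v\le u$ there: if $x_0=0$ both vanish, and otherwise $v-u=Z_{xx}\le0$. Hence $Z_t=v^m-u^m-\ep<0$, a contradiction. Thus $t_0=t_1$, and we let $\ep\to0$.
\end{proof}

We can now prove the main estimate of this section. We denote by $P$ the potential of $D_M$.

\begin{prop}
\label{prop:sandwich}
Let $u$ be the solution to~\eqref{eq:main} and $\tau=(R\|F_M\|_1/M)^{1/\beta}$. For all $x\ge0$ and $t>0$,
\begin{equation}
\label{eq:sandwich}
P(x,t+\tau)\le U(x,t)\le P(x,t),
\end{equation}
and consequently
\begin{equation}
\label{eq:gap}
0\le P(x,t)-U(x,t)\le\tau\,\Phi(0)\,x\,t^{-1-\beta}.
\end{equation}
\end{prop}
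\begin{proof}
By the choice of $\tau$, $D_M(\cdot,\tau)$ has mass $M/R$ and first moment $M$. Since $\min\{x,y\}\ge y\min\{x/R,1\}$ for $0\le y\le R$, we obtain
\[
P(x,\tau)\le\min\{xM/R,M\}\le U(x,0).
\]
Lemma~\ref{lem:comparison} now gives the first inequality in~\eqref{eq:sandwich}.

For the second one, let $0<s<t$. By Lemma~\ref{lem:dual}, $U(x,s)\le U(x,0)\le\min\{x\|u_0\|_1,M\}$. On the other hand, $P(x,s)$ is nonnegative, and equals $M$ for $x\ge\xi_Ms^\beta$. Applying Lemma~\ref{lem:comparison} from time $s$ on, we get
\[
\sup_{x\ge0}(U-P)(x,t)\le\sup_{x\ge0}(U-P)(x,s)\le\xi_Ms^\beta\|u_0\|_1,
\]
and we let $s\to0$.

Finally, Lemma~\ref{lem:dual} and~\eqref{eq:dipole} yield
\[
P(x,t)-P(x,t+\tau)=\int_t^{t+\tau}D_M^m(x,s)\,ds\le\tau\,\Phi(0)\,x\,t^{-1-\beta},
\]
which proves~\eqref{eq:gap}.
\end{proof}

\section{Control from above and from below}
\label{sect-pointwise}

Since $(P-U)_t=u^m-D_M^m$, estimate~\eqref{eq:gap} forces $u^m$ to be close to $D_M^m$ at some time shortly before $t$, and at some time shortly after $t$. Property (P3) controls what happens in between.

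\begin{proof}[Proof of Theorem~\ref{teo:main}]
Fix $x>0$ and $t\ge4$, and let $I=[t-\sqrt t,t+\sqrt t]\subset[t/2,3t/2]$. The letter $C$ denotes constants that depend only on $m$, $M$ and $R$.

By~\eqref{eq:gap}, $0\le(P-U)(x,s)\le Cx\,t^{-1-\beta}$ for $s\in I$. The mean value theorem, applied on each half of $I$, gives times $s_-<t<s_+$ in $I$ such that
\begin{equation}
\label{eq:two.times}
|u^m(x,s_\pm)-D_M^m(x,s_\pm)|\le Cx\,t^{-\frac32-\beta}.
\end{equation}
Let $q=m/(m-1)$ and
\[
f(s)=(s/t)^q\,u^m(x,s),\qquad g(s)=(s/t)^q\,D_M^m(x,s).
\]
Since $\Phi$ is $C^1$ and has compact support, \eqref{eq:dipole} shows that, with $\xi=x/s^\beta$,
\[
|g'(s)|=(s/t)^q\,x\,s^{-2-\beta}\,\big|(q-1-\beta)\Phi(\xi)-\beta\xi\Phi'(\xi)\big|\le Cx\,t^{-2-\beta},\qquad s\in I.
\]
Together with~\eqref{eq:two.times} and $|s_\pm-t|\le\sqrt t$, this gives
\[
|f(s_\pm)-g(t)|\le|f(s_\pm)-g(s_\pm)|+|g(s_\pm)-g(t)|\le Cx\,t^{-\frac32-\beta}.
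\]
By (P3), $f(s_-)\le f(t)\le f(s_+)$. Hence $|f(t)-g(t)|\le Cx\,t^{-\frac32-\beta}$, which is~\eqref{eq:rate}.

Since $|a-b|^m\le|a^m-b^m|$ for $a,b\ge0$, we conclude that
\begin{equation}
\label{eq:rate.u}
t^{\alpha+\frac\beta m}\,|u(x,t)-D_M(x,t)|\le C\,x^{\frac1m}\,t^{-\frac1{2m}},\qquad x>0,\ t\ge4,
\end{equation}
and~\eqref{eq:main.result} follows.
\end{proof}

\noindent\emph{Remark. } The far field limit~\eqref{eq:KV}, which we have not used, is a consequence of these estimates. For $x\ge\xi_M(t+\tau)^\beta$ both bounds in~\eqref{eq:sandwich} equal $M$. So $u=-U_{xx}$ vanishes there, as does $D_M$. Using~\eqref{eq:rate.u} for the remaining values of $x$, we obtain
\[
t^\alpha\sup_{x\in\mathbb{R}_+}|u(x,t)-D_M(x,t)|\le Ct^{-\frac1{2m}},\qquad t\ge4.
\]

\end{document}
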